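# Variance and central limit theorem for the nodal volume of random waves on every closed manifold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M$ be a closed connected smooth Riemannian manifold of dimension $d\ge2$ and volume $|M|$. Let $(\varphi_j)$ be a real orthonormal basis of eigenfunctions, $-\Delta\varphi_j=\lambda_j^2\varphi_j$. For $0<\eta\le\lambda$ put
$$I=[\lambda-\eta,\lambda],\qquad f=\sigma^{-1}\sum_{\lambda_j\in I}\zeta_j\varphi_j,\qquad L=\mathcal H^{d-1}(f^{-1}(0)).$$
Here the $\zeta_j$ are independent standard Gaussians and $\sigma>0$ is a normalisation. Write $L[q]$ for the projection of $L$ on the $q$-th Wiener chaos, and $V_q=\operatorname{Var}L[q]$.

### Previous results

* For spherical harmonics of degree $n$ on $S^2$, Wigman [W] proved $\operatorname{Var}L=\frac1{32}\log n+O(1)$. Marinucci, Rossi and Wigman [MRW] proved a central limit theorem (CLT). For Euclidean waves, see Berry [Be], Nourdin–Peccati–Rossi [NPR] and Gass [G].
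* For the degrees $(1-g(n))n\le\ell\le n$ on $S^2$, with $g\to0$ and $ng\to\infty$, Todino [T, Theorem 2.1] states that $\operatorname{Var}L=\frac1{32}\log n+O(1)+O(g\log n)$.
* On surfaces without conjugate points, with $\eta=1$, Dierickx, Nourdin, Peccati and Rossi [DNPR] obtained the variance and a CLT in balls of radius about $(\log\lambda)^{1/25}/\lambda$.
* The best global results I know on general manifolds are due to Stecconi and Todino [ST2], improving on Canzani and Hanin [CH]. They prove $\operatorname{Var}L\asymp\lambda^{2-d}$ when $\eta/\lambda$ has a positive limit, and upper bounds when $\eta=o(\lambda)$. For $\eta=1$ and no conjugate points, their bound is $O(\lambda^{3-d}/\log\lambda)$. They ask for the order of the variance in general, and whether a CLT holds.

### New results

Below, $\eta_0$ is a sufficiently large constant depending only on $M$, and $\lambda$ is large.

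**Theorem 1 (CLT).** Assume one of the following:

* (a) $\eta\ge\eta_0$;
* (b) $M$ has no conjugate points and $\eta\ge\eta_1$, for an arbitrary fixed $\eta_1>0$.

Then $(L-\mathbb EL)/\sqrt{\operatorname{Var}L}$ converges to $N(0,1)$ in Wasserstein distance as $\lambda\to\infty$, uniformly in $\eta$. Moreover $\operatorname{Var}L\gtrsim\lambda^{2-d}$. If $d=2$, then $\operatorname{Var}L\gtrsim\log(e\lambda/\eta)$ and the distance is $O((\log(e\lambda/\eta))^{-1/2})$.

**Theorem 2 (variance).**

1. If $d=2$, then uniformly for $\eta_0\le\eta\le\lambda$,
$$\operatorname{Var}L=\frac{|M|}{256\pi}\log\frac\lambda\eta+O\Big(1+\frac\lambda{\eta^3}\Big).$$
2. There are constants $c_d$ depending only on $d$, positive for $d\ge3$, such that if $\eta/\lambda^{1/3}\to\infty$ and $\eta=o(\lambda)$, then
$$\operatorname{Var}L=|M|\Big(\frac1{256\pi}\log\frac\lambda\eta+c_2\Big)+o(1)\quad(d=2),\qquad \operatorname{Var}L\sim c_d|M|\lambda^{2-d}\quad(d\ge3).$$
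3. If $\eta=o(\lambda)$, and either $\eta\to\infty$ or (b) holds, then $\operatorname{Var}L-V_2$ is asymptotic to the leading term in part 2.
4. If $M$ has no conjugate points and $\eta$ is fixed, then $\operatorname{Var}L=O(\lambda^{3-d}/\log^2\lambda)$.

**Theorem 3 (the exponent $1/3$ is sharp).** Every closed surface carries a smooth metric with the following property. For each sequence $H_\ell\to\infty$ with $H_\ell=O(\ell^{1/3})$, there are windows with $\lambda=\ell+O(1)$ and $\eta=H_\ell+O(1)$ for which
$$\operatorname{Var}L-|M|\Big(\frac1{256\pi}\log\frac\lambda\eta+c_2\Big)\asymp\frac\lambda{\eta^3}.$$

**Theorem 4 (all windows on the sphere).** On $S^2$, let $f$ consist of the $W$ degrees $n-W+1,\dots,n$. Uniformly for $1\le W\le n$, as $n\to\infty$, the CLT holds and
$$\operatorname{Var}L=\frac1{64}\Big(1+\frac{\mathbf 1_{W\text{ odd}}}{W^4}\Big)\log\frac nW+O(1).$$

For $W=1$ this is Wigman's theorem. In the setting of [T] it gives $\operatorname{Var}L\sim\frac1{64}\log(1/g(n))$. **So the main theorem of [T] is incorrect as stated, and there is a smooth transition.** For example, $W\sim n^\alpha$ with $0<\alpha<1$ gives $\frac{1-\alpha}{64}\log n+O(1)$.

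Two steps in [T] explain the discrepancy. Corollary A.2 there replaces a factor $\sin(h\psi)/(h\psi)$ by $1$ even when $h\psi$ is large. Section 3.2 there uses antipodal symmetry, which fails when both parities of $\ell$ occur.

The main tool of this paper is a positivity argument (Lemma 5). It controls the sharp spectral projector in $L^4$ and $L^6$ of $M\times M$ without any dynamical assumption. I do not determine the exact order of $V_2$ on a prescribed manifold when $\eta=O(\lambda^{1/3})$. Theorems 3 and 4 show that the variance is not universal in that range.

Implied constants may depend on $M$ and $\eta_1$. Tensor norms $|\cdot|$ are Hilbert–Schmidt norms, and $\|\cdot\|_p$ is the norm of $L^p(M\times M)$.

## 2. The covariance kernel

Put $s=\eta/\lambda$ and $\sigma^2=(2\pi)^{-d}\operatorname{vol}\{\xi\in\mathbb R^d:|\xi|\in I\}\asymp\lambda^{d-1}\eta$. Let $Ju=(u,\lambda^{-1}\nabla u)$ and $X=Jf$. For an even function $m$ on $\mathbb R$ put
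$$K[m](x,y)=\sum_jm(\lambda_j)\,J\varphi_j(x)\otimes J\varphi_j(y).$$
Extend $\mathbf 1_I$ evenly. The covariance of $X$ is $\Gamma=\sigma^{-2}K[\mathbf 1_I]$, and we write $\Sigma(x)=\Gamma(x,x)$. All our multipliers are $O(|t|^{-10d})$ at infinity, so the sums converge absolutely and uniformly.

The following is a version of the Hardy–Littlewood majorant property for even exponents.

**Lemma 5.** If $|m|\le\tilde m$, then $\|K[m]\|_p\le\|K[\tilde m]\|_p$ for every even integer $p\ge2$ and for $p=\infty$.

*Proof.* Put $g_{ij}=\langle J\varphi_i,J\varphi_j\rangle$. Then $|K[m](x,y)|^2=\sum_{i,j}m(\lambda_i)m(\lambda_j)g_{ij}(x)g_{ij}(y)$. Hence
$$\|K[m]\|_p^p=\sum_{j_1,\dots,j_p}m(\lambda_{j_1})\cdots m(\lambda_{j_p})\Big(\int_Mg_{j_1j_2}\cdots g_{j_{p-1}j_p}\Big)^2,$$
which proves the claim for even $p$. Let $p\to\infty$ for the last case. ∎

**The flat model.** Fix $r_0>0$ smaller than the injectivity radius, and let $r=\operatorname{dist}(x,y)$. For $r\le r_0$, identify $T_yM$ with $T_xM$ by parallel transport. With $\mathbf v(\xi)=(1,i\xi)$, define
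$$K^\flat[m](x,y)=\mathbf 1_{r\le r_0}(2\pi)^{-d}\int m(|\xi|)e^{-i\xi\cdot\exp_x^{-1}y}\,\mathbf v(\xi/\lambda)\mathbf v(\xi/\lambda)^*d\xi .$$
Let $\mu_s$ be the uniform probability measure on $\{1-s\le|\xi|\le1\}$, or on the unit sphere if $s=0$. Put
$$B_s(z)=\int e^{-i\xi\cdot z}\mathbf v(\xi)\mathbf v(\xi)^*d\mu_s(\xi).$$
Then $B:=\sigma^{-2}K^\flat[\mathbf 1_I]=\mathbf 1_{r\le r_0}B_s(\lambda\exp_x^{-1}y)$. Also
$$\Sigma_s:=B_s(0)=\operatorname{diag}\big(1,\tfrac\tau d\mathrm{Id}\big),\qquad\tau=\int|\xi|^2d\mu_s\in[\tfrac12,1].$$

Let $w=(1+\lambda r)^{-(d-1)/2}$. The Fourier transform of a polynomial density on the unit sphere is $O((1+|z|)^{-(d-1)/2})$. The function $t^{d-1}(1+tr)^{-(d-1)/2}$ increases with $t$. So polar coordinates give
$$|K^\flat[m]|\lesssim\lambda^{d-1}w\int_0^\infty|m(t)|(1+t/\lambda)^{d+1}dt.\tag{1}$$
On a ball of radius at most $1$, the corresponding Fourier transform is $O((1+|z|)^{-(d+1)/2})$. Writing the shell as a difference of two balls and combining both estimates,
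$$|B_s(z)|\lesssim(1+|z|)^{-(d-1)/2}(1+s|z|)^{-1}.\tag{2}$$
Set $\Lambda=\log\lambda$ if $d=2$ and $\Lambda=1$ if $d\ge3$. Then
$$\|w\|_2^2\asymp\lambda^{1-d},\qquad\|w\|_4^4\asymp\lambda^{-d}\Lambda,\qquad\|w\|_6^6\asymp\lambda^{-d}.\tag{3}$$

**The parametrix.** Inserting Hadamard's parametrix [So, Ch. 2–3], [Bé] in $m(\sqrt{-\Delta})=\frac1{2\pi}\int\hat m(t)\cos(t\sqrt{-\Delta})dt$ gives the following standard statement. Let $D=-(2t)^{-1}\partial_t$. There are smooth functions $u_0=1+O(r^2),u_1,\dots,u_{k_0}$ such that, if $m$ is even and $\operatorname{supp}\hat m\subset(-r_0,r_0)$, the kernel of $m(\sqrt{-\Delta})$ vanishes for $r>r_0$ and otherwise equals
$$\sum_{k\le k_0}u_k(x,y)(2\pi)^{-d}\int(D^km)(|\xi|)e^{-i\xi\cdot\exp_x^{-1}y}d\xi+O_{C^2}(\|\hat m\|_{L^1}).$$
If $M$ has no conjugate points, this holds on the universal cover with any fixed number in place of $r_0$. The kernel on $M$ is then the sum over deck transformations.

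The integrals are functions of $r$, and $\nabla_x\nabla_yr$ differs from its Euclidean value by $O(r)$. Applying $J$ in both variables therefore gives
$$|(K-K^\flat)[m]|\lesssim(r+\lambda^{-1})|K^\flat[m]|+\sum_{1\le k\le k_0}|K^\flat[D^km]|+\|\hat m\|_{L^1}.\tag{4}$$

**Proposition 6.** Let $R=\Gamma-B$ and $\varepsilon=\max_{p\in\{4,6,\infty\}}\|R\|_p/\|w\|_p$. Then
$$\varepsilon\lesssim1/\eta,\qquad \|R\|_2\lesssim\|w\|_2/\eta .$$
In case (b), $\varepsilon\to0$ as $\lambda\to\infty$, uniformly in $\eta$.

*Proof.* Fix an even Schwartz function $\rho\ge0$ with integral $1$ and $\operatorname{supp}\hat\rho\subset(-r_0,r_0)$. For $T\ge1$ put $\rho_T(t)=T\rho(Tt)$ and
$$e_T(t)=\sum_{\nu\in\{\pm\lambda,\pm(\lambda-\eta)\}}(1+T|t-\nu|)^{-10d},\qquad m_1=\mathbf 1_I*\rho_T,\qquad m_2=C\,e_T*\rho_T.$$
For a suitable constant $C$ we have $|\mathbf 1_I-m_1|\le m_2\lesssim e_T$, uniformly in $T$. Write
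$$\sigma^2R=K[\mathbf 1_I-m_1]+(K-K^\flat)[m_1]+K^\flat[m_1-\mathbf 1_I].$$
Apply Lemma 5 to the first term, and then (1). For $p$ even or infinite, this gives
$$\sigma^2\|R\|_p\le\sum_{i=1,2}\|(K-K^\flat)[m_i]\|_p+O(T^{-1}\lambda^{d-1}\|w\|_p).\tag{5}$$
Each $m_i$ is even, and its derivatives of positive order are $O_T(e_T)$. Hence $|D^km_i(t)|\lesssim_Te_T(t)/(1+|t|)$ for $k\ge1$. Also $\|\hat m_i\|_{L^1}\lesssim_T\log\lambda$.

Take $T=1$. By (1), $|K^\flat[m_i]|\lesssim\sigma^2|B|+\lambda^{d-1}w$. By (2),
$$(r+\lambda^{-1})\sigma^2|B|\lesssim\lambda^{d-1}w\,\frac{\eta r+s}{1+\eta r}\le\lambda^{d-1}w.$$
Since $\log\lambda\lesssim\lambda^{(d-1)/2}\lesssim\lambda^{d-1}w$, every term in (4) is $O(\lambda^{d-1}w)$. Now (5) proves the first two claims.

For the last claim we may therefore assume that $\eta$ is bounded. Fix $T$ and use the parametrix on the universal cover. Only $O_T(1)$ lifts of $y$ contribute. By the estimate behind (1), those at distance greater than $r_0$ from the lift of $x$ contribute $O_T(\lambda^{(d-1)/2})$. Thus
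$$\lambda^{1-d}|(K-K^\flat)[m_i]|\lesssim_T(r+\lambda^{-1})w+\lambda^{-(d-1)/2}.$$
By (3), $\lambda^{-(d-1)/2}=o(\|w\|_p)$ for $p\ge4$. Also $rw\le aw+O_a(\lambda^{-(d-1)/2})$ for every $a>0$. So the right side has $L^p$ norm $o(\|w\|_p)$. By (5), $\limsup\varepsilon\lesssim1/T$, and $T$ is arbitrary. ∎

## 3. Chaos expansion, tails and normal approximation

In this section $f=\sigma^{-1}\sum\zeta_j\varphi_j$ is any sum over a set of frequencies $\lambda_j\le\lambda$ such that:

* **(H1)** $\frac1{4d}\le\Sigma(x)\le2$ for all $x$.
* **(H2)** $|\Gamma(x,y)|\le\gamma$ unless $y$ is within $O(1/\lambda)$ of $x$ or of $\iota(x)$. Here $\iota$ is a fixed isometry, and $\gamma=\gamma(d)>0$ is chosen after (8).
* **(H3)** $\|\Gamma\|_6^6\lesssim\lambda^{-d}$.

By (2), (3) and Proposition 6, these hold in cases (a) and (b) with $\iota=\mathrm{id}$.

By (H1) and Bulinskaya's lemma [AW, Ch. 6], $0$ is almost surely a regular value of $f$. Take a partition of unity by $O(\lambda^d)$ functions $\chi_i\ge0$ with $|\nabla\chi_i|\lesssim\lambda$. We choose them supported in balls of radius $1/\lambda$ whose centres $x_i$ are $1/(2\lambda)$-separated. Put $L_i=\int_{f^{-1}(0)}\chi_i\,d\mathcal H^{d-1}$.

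**Lemma 7.** Uniformly in $i$, we have $\mathbb E(\lambda^{d-1}L_i)^4\lesssim1$, and $\lambda^{2d-2}\sum_{q>Q}\operatorname{Var}L_i[q]\to0$ as $\min(\lambda,Q)\to\infty$.

*Proof.* Interior elliptic estimates give $|\nabla^k\varphi_j(x)|^2\lesssim_k\lambda^{2k+d}\int_{\operatorname{dist}(x,\cdot)\le1/\lambda}\varphi_j^2$. Summing over $j$ and using (H1), we get $\mathbb E|\nabla^kf|^2\lesssim_k\lambda^{2k}$. By Gaussianity and Sobolev embedding, every $C^k([-2,2]^d)$ norm of $g(z)=f(\exp_{x_i}(z/\lambda))$ has uniformly bounded moments of all orders.

We use an argument of Nualart and Wschebor (see [AW, Ch. 3]). Let $Z$ count the zeros of $g$ on an axis-parallel segment across $[-1,1]^d$. If $Z\ge7m$, one of $m$ equal subsegments contains seven zeros. By Rolle's theorem, $|g|\le(2/m)^7\|g\|_{C^7}$ at its left endpoint. The values of $g$ have bounded densities, so
$$\mathbb P(Z\ge7m)\le\mathbb P(\|g\|_{C^7}>m)+O(m\cdot m^{-6})\lesssim m^{-5}.$$
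Thus $\mathbb EZ^4\lesssim1$. By the area formula, the nodal volume of $g$ in $[-1,1]^d$ is at most the sum, over the $d$ directions, of the integral of $Z$ over the parallel segments. This proves the first claim.

Let $t=1-1/Q$ and $f_t=tf+\sqrt{1-t^2}\tilde f$, where $\tilde f$ is an independent copy of $f$. Mehler's formula gives
$$\mathbb E(L_i(f)-L_i(f_t))^2=2\sum_q(1-t^q)\operatorname{Var}L_i[q]\ge\sum_{q>Q}\operatorname{Var}L_i[q].$$
Consider any sequence of fields and indices with $\lambda,Q\to\infty$. Along a subsequence, the rescaled cutoffs converge uniformly and the rescaled metrics converge to the Euclidean one. By tightness we may also assume that the rescaled pair $(g,g_t)$ converges in law in $C^2$ to some $(g_\infty,g_\infty)$.

The field $g_\infty$ is Gaussian with nondegenerate first jet, so $0$ is almost surely a regular value of it. At such a function, the weighted nodal volume is jointly continuous in the function, weight and metric, by the implicit function theorem. Hence $\lambda^{d-1}(L_i(f)-L_i(f_t))\to0$ in probability. The fourth moment bound upgrades this to $L^2$. ∎

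We next recall the chaos expansion (compare [ST1]). Let $\phi_\Sigma$ be the $N(0,\Sigma)$ density on $\mathbb R^{1+d}$, and put
$$F(\Sigma,a)=\int_{\mathbb R^d}|v|\,\phi_\Sigma((0,v)-a)\,dv .$$
Let $P_q^\Sigma(a)=\langle p_q^\Sigma,a^{\otimes q}\rangle$, with $p_q^\Sigma$ symmetric, be the Taylor term of degree $q$ in $a$. It is smooth in $\Sigma$ and vanishes for odd $q$.

For deterministic smooth $h$, the Kac–Rice formula [AW, Ch. 6] gives
$$\mathbb EL_i(f+h)=\lambda\int\chi_i(x)F(\Sigma(x),Jh(x))\,dx.$$
For any square-integrable $G(\zeta)$, the projection $G[q]$ is the Wick ordering of the degree $q$ Taylor term of $t\mapsto\mathbb EG(\zeta+t)$. Therefore
$$L[q]=\lambda\int:\!P_q^{\Sigma(x)}(X(x))\!:dx,\tag{6}$$
$$V_q=q!\,\lambda^2\iint\big\langle p_q^{\Sigma(x)},\Gamma(x,y)^{\otimes q}p_q^{\Sigma(y)}\big\rangle\,dx\,dy.\tag{7}$$
Inserting $\chi_i(x)\chi_j(y)$ in (7) gives $\operatorname{Cov}(L_i[q],L_j[q])$.

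Under (H1), $|F(\Sigma,a)|\le Ce^{C|a|^2}$ for complex $a$. Cauchy's estimates on the polydisc of radius $\sqrt q$ give a constant $A=A(d)$ with
$$q!\,|p_q^\Sigma|^2\le A^q\qquad(q\ge1).\tag{8}$$
We take $\gamma=1/(2A)$ in (H2).

**Lemma 8.** We have $\sum_{q\ge6}V_q\lesssim\lambda^{2-d}$, and $\lambda^{d-2}\sum_{q>Q}V_q\to0$ as $\min(\lambda,Q)\to\infty$.

*Proof.* As in [NPR], we split the pairs of cells. Call $(i,j)$ singular if $|\Gamma|>\gamma$ somewhere on $\operatorname{supp}\chi_i\times\operatorname{supp}\chi_j$. By (H2), each index belongs to $O(1)$ singular pairs. Use Cauchy–Schwarz for these pairs, and (7) and (8) for the others. For $Q\ge4$ this gives
$$\sum_{q>Q}V_q\lesssim\sum_i\sum_{q>Q}\operatorname{Var}L_i[q]+2^{-Q}\lambda^2\|\Gamma\|_6^6.$$
Now apply Lemma 7 and (H3). ∎

**Lemma 9.** We have $\|\Gamma\|_2\lesssim1/\sigma$. For each $Q$, the Wasserstein distance satisfies
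$$d_{\mathrm W}\big(L-\mathbb EL,N(0,\operatorname{Var}L)\big)\le C_Q\frac\lambda{\sigma^2}+2\Big(\sum_{q>Q}V_q\Big)^{1/2}.$$

*Proof.* Write $X(x)=U_x\zeta$, and let $S_k$ send a $k$-tensor $u$ to the $L^2$ section $x\mapsto U_x^{\otimes k}u$. Since $\int\langle J\varphi_i,J\varphi_j\rangle=(1+\lambda_j^2/\lambda^2)\delta_{ij}$, we have $\|S_1\|^2\le2/\sigma^2$. As $\Gamma$ is the kernel of $S_1S_1^*$,
$$\|\Gamma\|_2^2\le\|S_1\|^2\int\operatorname{tr}\Sigma\lesssim\sigma^{-2}.$$
Also $\|U_x\|^2\le2$ and $U_x^{\otimes k}=(\mathrm{Id}\otimes U_x^{\otimes(k-1)})(U_x\otimes\mathrm{Id})$. Hence $\|S_k\|^2\le2^k/\sigma^2$.

By (6), $L[q]$ is the multiple Wiener integral of a symmetric tensor $h_q$. For $1\le k\le q-1$ it satisfies
$$\langle h_q,u\otimes u'\rangle=\lambda\int\langle p_q^{\Sigma(x)},S_ku(x)\otimes S_{q-k}u'(x)\rangle\,dx.$$
So $h_q$, viewed as an operator from $k$-tensors to $(q-k)$-tensors, has norm $O_q(\lambda/\sigma^2)$. The contractions therefore satisfy
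$$|h_p\otimes_kh_q|\lesssim_q|h_p|\,\lambda/\sigma^2\qquad(p\le q,\ 1\le k\le\min(p,q-1)).$$

Let $G=\sum_{2\le q\le Q}L[q]$ and $V=\operatorname{Var}G$. The Malliavin–Stein bound [NP, Theorem 5.1.3] and the product formula give
$$d_{\mathrm W}(G,N(0,V))\le C_QV^{-1/2}\max|h_p\otimes_kh_q|,$$
where the maximum is over the indices above with $q\le Q$. Since $|h_p|\le\sqrt V$, this is $O_Q(\lambda/\sigma^2)$. Replacing $G$ by $L-\mathbb EL$, and $V$ by $\operatorname{Var}L$, each costs at most $(\sum_{q>Q}V_q)^{1/2}$. ∎

## 4. The individual chaoses

Assume (a) or (b). Let $\mathbf Z$ be a standard Gaussian vector in $\mathbb R^d$, and put $\beta=(\tau/2\pi d)^{1/2}\,\mathbb E|\mathbf Z|$. Write $a=(u,\sqrt\tau\,y)$. The mean of the noncentral chi distribution gives
$$F(\Sigma_s,a)=\beta e^{-u^2/2}\,{}_1F_1\big(-\tfrac12;\tfrac d2;-\tfrac d2|y|^2\big)=\beta e^{-u^2/2}\Big(1+\frac{|y|^2}2-\frac{d|y|^4}{8(d+2)}+\cdots\Big).$$
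Hence
$$P_2^{\Sigma_s}=\frac\beta2(|y|^2-u^2),\qquad P_4^{\Sigma_s}=\frac\beta8\Big(u^4-2u^2|y|^2-\frac d{d+2}|y|^4\Big).$$
If $|\xi_0|^2=\tau$, it follows that
$$\frac1{2\pi}\int_0^{2\pi}P_4^{\Sigma_s}(\cos\theta,\xi_0\sin\theta)\,d\theta=-\frac{\beta(d-1)}{32(d+2)}\ne0.\tag{9}$$

### The second chaos

Write $L[2]=L'+L''$, where $L'$ is (6) with $\Sigma(x)$ replaced by $\Sigma_s$. Green's formula gives
$$L'=\frac{\beta\lambda}{2\sigma^2}\sum_{\lambda_j\in I}\Big(\frac{\lambda_j^2}{\tau\lambda^2}-1\Big)(\zeta_j^2-1).\tag{10}$$
By (H1) there are $O(\sigma^2)$ terms, and $\lambda_j^2/(\tau\lambda^2)-1=O(s)$. So $\operatorname{Var}L'\lesssim\lambda^{2-d}s$. Put $\varepsilon_*=\sup_x|\Sigma(x)-\Sigma_s|\le\varepsilon$. Then $\operatorname{Var}L''\lesssim\lambda^2\varepsilon_*^2\|\Gamma\|_2^2$. Thus
$$V_2\lesssim\lambda^{2-d}\big(s+\lambda\varepsilon_*^2/\eta\big)\lesssim\lambda^{2-d}\big(s+\lambda/\eta^3\big).\tag{11}$$

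### The higher chaoses

For even $q\ge4$ define
$$\kappa_q(s)=q!\int_{\mathbb R^d}\langle p_q^{\Sigma_s},B_s(z)^{\otimes q}p_q^{\Sigma_s}\rangle\,dz.$$
By (2) and dominated convergence, $\kappa_q$ is continuous on $[0,1]$, except that for $(d,q)=(2,4)$ it is continuous only on $(0,1]$.

In (7), replace $\Sigma(x),\Sigma(y)$ by $\Sigma_s$, and $\Gamma$ by $B$. Both kernels are bounded, so by Hölder's inequality the error is $O_q(\lambda^2\varepsilon\|w\|_4^4)$. Next put $y=\exp_x(z/\lambda)$, drop the Jacobian factor $1+O(|z|^2/\lambda^2)$, and extend the integral to $\mathbb R^d$. This costs
$$O_q\Big(\lambda^{2-d}\int\min(1,|z|/\lambda)^2|B_s(z)|^4dz\Big).$$
Set $\delta=\eta^{-2}$ if $d=2$ and $\delta=\lambda^{-1}$ if $d\ge3$. By (2) and (3),
$$V_q=|M|\lambda^{2-d}\big(\kappa_q(s)+O_q(\varepsilon\Lambda+\delta)\big).\tag{12}$$

**Lemma 10.** The function $\kappa_4$ is strictly positive. If $d=2$, then $\kappa_4(s)-\frac1{256\pi}\log\frac1s$ has a finite limit as $s\to0$.

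*Proof.* Write $p=p_4^{\Sigma_s}$. Inserting the factor $e^{-t|z|^2/2}$ in the definition gives
$$\kappa_4(s)=\lim_{t\to0}4!\,(2\pi)^d\int|p(\mathbf v(\xi_1),\dots,\mathbf v(\xi_4))|^2\,\phi_{t\,\mathrm{Id}}(\xi_1+\dots+\xi_4)\,d\mu_s^{\otimes4},$$
where $\phi_{t\,\mathrm{Id}}$ is the Gaussian density on $\mathbb R^d$. The point $\xi_0$ in (9) lies in the support of $\mu_s$. The left side of (9) equals $\frac38p(\mathbf v,\mathbf v,\bar{\mathbf v},\bar{\mathbf v})$, where $\mathbf v=\mathbf v(\xi_0)$.

So, for a small neighbourhood $U$ of $\xi_0$, the first factor of the integrand is bounded below on $U\times U\times(-U)\times(-U)$. Restricting to this set gives
$$\kappa_4(s)\ge c\int|\widehat{\mathbf 1_U\mu_s}(z)|^4dz>0.$$

Now let $d=2$. Let $\operatorname{Rot}(\theta)$ be the rotation by $\theta$ in the plane spanned by $(1,0)$ and $(0,z/|z|)$, extended by zero on the remaining direction. Put
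$$\Psi(\theta)=4!\,\langle p_4^{\Sigma_0},\operatorname{Rot}(\theta)^{\otimes4}p_4^{\Sigma_0}\rangle.$$
This is a trigonometric polynomial. Averaging over $\theta$ projects orthogonally onto the rotation-invariant quartics in that plane. By (9), the projection of $P_4^{\Sigma_0}$ is $-\frac\beta{128}(u^2+y_1^2)^2$, with $\beta^2=1/8$. For the polynomial $(u^2+y_1^2)^2$, the squared tensor norm times $4!$ is $24+16+24=64$. So the mean of $\Psi$ is
$$\overline\Psi=\frac{64}{8\cdot128^2}=\frac1{2048}.\tag{13}$$

Let $t=|z|\ge1$. In the same plane, $B_0(z)$ has rows $(J_0,J_0')$ and $(-J_0',-J_0'')$, where $J_0=J_0(t)$ is the Bessel function. Its remaining entry is $-J_0'/t$. Use the Bessel asymptotics and average over the radii in $[1-s,1]$. For $s\le1/2$, with $\operatorname{sinc}x=\sin x/x$, we get
$$B_s(z)=\sqrt{\tfrac2{\pi t}}\operatorname{sinc}(\tfrac{st}2)\operatorname{Rot}\big((1-\tfrac s2)t-\tfrac\pi4\big)+O(t^{-3/2}+st^{-1/2}).$$
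Both $B_s$ and the main term satisfy (2), and $p=p_4^{\Sigma_0}+O(s)$. Hence, for $t_0\ge1$, the region $|z|>t_0$ contributes to $\kappa_4(s)$ the amount
$$\frac8\pi\int_{t_0}^\infty\operatorname{sinc}^4(\tfrac{st}2)\,\Psi\big((1-\tfrac s2)t-\tfrac\pi4\big)\frac{dt}t+O\Big(\frac1{t_0}+s\log\frac1s\Big).$$
Since $\partial_t\operatorname{sinc}^4(st/2)=O(1/t)$, integration by parts bounds the contribution of the nonconstant modes of $\Psi$ by $O(1/t_0)$. The constant mode gives $\frac1{256\pi}\log\frac1{st_0}+\text{const}+o(1)$ as $s\to0$. The contribution of $|z|\le t_0$ converges as $s\to0$.

So the upper and lower limits of $\kappa_4(s)-\frac1{256\pi}\log\frac1s$ are finite and differ by $O(1/t_0)$. Let $t_0\to\infty$. ∎

## 5. Proofs of Theorems 1 and 2

**Theorem 1.** If $d\ge3$, then $\min_{[0,1]}\kappa_4>0$. So (12) and Proposition 6 give $V_4\gtrsim\lambda^{2-d}$.

If $d=2$, Lemma 10 gives $\kappa_4(s)\gtrsim\log(e/s)$. The error in (12) is
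$$O\big((\log(1/s)+\log\eta)/\eta+\eta^{-2}\big).\tag{14}$$
This is at most $\kappa_4(s)/2$ when $\eta\ge\eta_0$ and $\eta_0$ is large. In case (b) with bounded $\eta$, the error is $o(\log\lambda)$. Hence $V_4\gtrsim\log(e/s)$ in both cases.

Now divide the bound of Lemma 9 by $\sqrt{\operatorname{Var}L}$. For fixed $Q$, the first term is $O_Q(\lambda^{1-d/2})$ if $d\ge3$, and $O_Q(\eta^{-1}(\log(e\lambda/\eta))^{-1/2})$ if $d=2$. In both cases it tends to $0$ uniformly in $\eta$. By Lemma 8, the second term is arbitrarily small when $Q$ and $\lambda$ are large. This proves the CLT. Taking $Q=4$ gives the rate for $d=2$. ∎

**Theorem 2.** Part 1 follows from (11), (12) and Lemmas 8 and 10, because $\log\lambda/\eta\lesssim\lambda^{1/3}/\eta\le1+\lambda/\eta^3$.

In part 2, (11) gives $V_2=o(\lambda^{2-d})$, and $\varepsilon\Lambda+\delta\to0$. Lemma 8 allows us to sum (12) over $q$ and shows that the resulting series converge. We obtain
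$$c_d=\sum_{q\ge4}\kappa_q(0)>0\quad(d\ge3),\qquad c_2=\lim_{s\to0}\Big(\kappa_4(s)-\frac{\log(1/s)}{256\pi}\Big)+\sum_{q\ge6}\kappa_q(0).$$

Part 3 follows in the same way when $d\ge3$, since $\varepsilon\to0$. When $d=2$, the error in (12) is $o(\log(1/s))$. This follows from (14) if $\eta\to\infty$, and from Proposition 6 if $\eta$ is bounded. Passing to subsequences reduces the claim to these two cases.

For part 4 we use Keeler's theorem [K]. On a manifold without conjugate points, the $k$-th derivatives of the remainder in the two-point Weyl law are $O(\lambda^{d-1+k}/\log\lambda)$ near the diagonal. For fixed $\eta$ this gives $\varepsilon_*\lesssim1/\log\lambda$. Now apply the first bound in (11), together with (12) and Lemma 8. ∎

## 6. Proof of Theorem 4

If $W>\sqrt n$, take $\lambda=\sqrt{n(n+1)}$ and $\eta=W+O(1)$. The result then follows from Theorems 1 and 2 with $|M|=4\pi$.

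Suppose $W\le\sqrt n$. Keep this $\lambda$, and take $\sigma^2=\sum_\ell(2\ell+1)/4\pi\asymp nW$. By isotropy, $\Sigma(x)=\operatorname{diag}(1,\frac{\tau'}2\mathrm{Id})$ with $\tau'=1+O(W/n)$. So $L[2]$ is exactly (10) with $\tau'$ in place of $\tau$, and $V_2\lesssim W/n$.

Let $\theta=\operatorname{dist}(x,y)$. The covariance of $f$ is $k(\theta)=\sigma^{-2}\sum_\ell\frac{2\ell+1}{4\pi}\mathsf P_\ell(\cos\theta)$, where $\mathsf P_\ell$ is the Legendre polynomial. In the frame adapted to the geodesic,
$$\Gamma=\begin{pmatrix}k&k'/\lambda\\-k'/\lambda&-k''/\lambda^2\end{pmatrix}\oplus\Big(-\frac{k'}{\lambda^2\sin\theta}\Big).$$
Put $\omega_\ell=(\ell+\frac12)\theta-\frac\pi4$. Apply [Sz, Theorem 8.21.13] to $\mathsf P_\ell$ and to $\mathsf P_\ell'=\frac{\ell+1}2\mathsf P^{(1,1)}_{\ell-1}$. For $1/n\le\theta\le\pi-1/n$, it gives
$$\big(\mathsf P_\ell(\cos\theta),\ \ell^{-1}\partial_\theta\mathsf P_\ell(\cos\theta)\big)=\sqrt{\tfrac2{\pi\ell\sin\theta}}\,(\cos\omega_\ell,-\sin\omega_\ell)+O((\ell\sin\theta)^{-3/2}).$$
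Legendre's equation supplies the second derivative. Put $D_W(\theta)=\frac{\sin(W\theta/2)}{W\sin(\theta/2)}$. Summing over $\ell$,
$$\Gamma=\sqrt{\tfrac2{\pi n\sin\theta}}\Big[D_W(\theta)\operatorname{Rot}\big((n+1-\tfrac W2)\theta-\tfrac\pi4\big)+O\Big(\frac1{n\sin\theta}+\frac Wn\Big)\Big].$$
In particular $|\Gamma|\lesssim(1+n\sin\theta)^{-1/2}$ for all $\theta$. So (H1)–(H3) hold with $\iota$ the antipodal map, and Lemma 8 gives $\operatorname{Var}L=V_4+O(1)$.

Insert the expansion in (7), where the measure becomes $8\pi^2\sin\theta\,d\theta$. The errors and the two omitted intervals contribute $O(1+W\log n/n)=O(1)$. Thus
$$V_4=32\int_{1/n}^{\pi-1/n}\frac{D_W(\theta)^4}{\sin\theta}\,\Psi\big((n+1-\tfrac W2)\theta-\tfrac\pi4\big)\,d\theta+O(1).$$
We have $|D_W|\le1$ and $|D_W'|\le W$. Integration by parts therefore bounds the contribution of the nonconstant modes of $\Psi$ by $O(1+W\log n/n)$. By (13),
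$$V_4=\frac1{64}\int_{1/n}^{\pi-1/n}\frac{D_W(\theta)^4}{\sin\theta}\,d\theta+O(1).$$

For $\theta\le\pi/2$ we have $D_W=1+O(W\theta)$ and $|D_W|\lesssim1/(W\theta)$. This half of the integral is $\log(n/W)+O(1)$.

For $\theta=\pi-u$ with $u\le\pi/2$, we have $W|D_W|=\mathbf 1_{W\text{ odd}}+O(Wu)$ and $W|D_W|\le\sqrt2$. This half is $W^{-4}\big(\mathbf 1_{W\text{ odd}}\log(n/W)+O(1+\log W)\big)$.

This proves the variance formula. Since $\operatorname{Var}L\gtrsim\log n$, Lemma 9 with $Q=4$ gives the CLT. ∎

## 7. Proof of Theorem 3

Let $d=2$. Fix a smooth function $\psi$ of mean zero, and put $S(I)=\sum_{\lambda_j\in I}\lambda_j^2\int\psi\varphi_j^2$.

**Step 1. If $\eta\to\infty$, $\eta=O(\lambda^{1/3})$ and $|S(I)|\gtrsim\lambda^3$, then $V_2\gtrsim\lambda/\eta^3$.**

Solve $\Delta h=\psi$, and let $b=\nabla^2h-\frac12\psi\,\mathrm{Id}$. Extend this traceless tensor by zero to $\mathbb R\oplus TM$. The tensor
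$$\nabla\varphi_j\otimes\nabla\varphi_j-\tfrac12(|\nabla\varphi_j|^2-\lambda_j^2\varphi_j^2)\mathrm{Id}$$
is divergence free. Pairing it with $\nabla^2h$ gives $\int b(\nabla\varphi_j,\nabla\varphi_j)=-\frac12\lambda_j^2\int\psi\varphi_j^2$. Hence
$$\Big|\int\langle\Sigma(x),b(x)\rangle\,dx\Big|=\frac{|S(I)|}{2\sigma^2\lambda^2}\gtrsim\frac1\eta.\tag{15}$$

We have $L''=\lambda\int:\!\langle\alpha,X\otimes X\rangle\!:$, where $\alpha(x)=p_2^{\Sigma(x)}-p_2^{\Sigma_s}=O(1/\eta)$. By the heat equation for Gaussian densities, $p_2^\Sigma=\nabla_\Sigma F(\Sigma,0)$.

The Hessian of $F(\cdot,0)$ at $\Sigma_s$ is invariant under the orthogonal group of the tangent plane. The traceless symmetric tensors on $\mathbb R^2$ form an irreducible representation that occurs once in $\operatorname{Sym}^2(\mathbb R\oplus\mathbb R^2)$. So the Hessian acts on them by a scalar $-c(s)$. Moreover $F(\operatorname{diag}(1,G),0)$ is a positive multiple of $\int_{S^1}G(\omega,\omega)^{1/2}d\omega$. Differentiating twice shows that $c(s)\asymp1$. Since $\langle\Sigma_s,b\rangle=0$,
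$$\langle\alpha,b\rangle=-c(s)\langle\Sigma(x),b\rangle+O(\eta^{-2}).$$
By (15), $|\int\langle\alpha,b\rangle|\gtrsim1/\eta$.

We test $L''$ against $\Theta=\int:\!\langle b,X\otimes X\rangle\!:$. We have $\operatorname{Var}\Theta\lesssim\|\Gamma\|_2^2\lesssim\sigma^{-2}$ and
$$\operatorname{Cov}(L'',\Theta)=2\lambda\iint\langle\alpha(x),\Gamma(x,y)b(y)\Gamma(x,y)^*\rangle\,dx\,dy.$$
By Proposition 6, $\|R\|_2\lesssim\eta^{-1/2}\sigma^{-1}$. So replacing $\Gamma$ by $B$ costs $o(\lambda/(\eta\sigma^2))$. Next put $y=\exp_x(z/\lambda)$, replace $b(y)$ by $b(x)$, drop the Jacobian factor, and integrate over all $z\in\mathbb R^2$. This has the same cost, because (2) and $\eta\to\infty$ give
$$\int\min(1,|z|/\lambda)|B_s(z)|^2dz=o(1/s).$$
By Plancherel's theorem and $\operatorname{tr}b=0$,
$$\lambda^{-2}\int B_s\,b\,B_s^*\,dz=\sigma^{-2}\int b(\xi,\xi)\,\mathbf v(\xi)\mathbf v(\xi)^*d\mu_s=\frac{1+O(s)}{4\sigma^2}\,b.$$
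Therefore $|\operatorname{Cov}(L'',\Theta)|\gtrsim\lambda/(\eta\sigma^2)$. By Cauchy–Schwarz, $\operatorname{Var}L''\gtrsim\lambda^2/(\eta^2\sigma^2)\asymp\lambda/\eta^3$. Since $\operatorname{Var}L'\lesssim s\to0$, Step 1 follows.

**Step 2. The metric.**

Choose a smooth metric containing disjoint isometric copies of the zone $\{|x_3|<3/4\}\subset S^2$ and of a flat disc of radius $T+2$. Here $T$ is a large absolute constant.

Let $0\le\psi_1\le1$ be smooth, supported in the zone, and equal to $1$ for $|x_3|\le0.7$. Let $\psi_2\ge0$ be smooth and supported in the central unit disc of the flat disc, with $\int\psi_2=\int\psi_1\le4\pi$. Put
$$\psi=\psi_1-\psi_2,\qquad\nu=\sqrt{\ell(\ell+1)},\qquad\mathcal J=(\nu-1/T,\nu+1/T].$$

Let $\mathcal Y$ be the space of real spherical harmonics of degree $\ell$ with angular momenta of modulus at least $0.9\ell$. Its dimension is at least $\ell/5$. For $Y\in\mathcal Y$ and a cutoff $\chi(x_3)$ supported in $|x_3|>1/2$, we have on $S^2$
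$$\int|\nabla(\chi Y)|^2-\nu^2\int\chi^2Y^2=\int|\nabla\chi|^2Y^2,\qquad\int|\nabla(\chi Y)|^2\ge\frac{0.81}{0.75}\,\ell^2\int\chi^2Y^2.$$
Hence $\ell\|\chi Y\|_{L^2}+\|\nabla(\chi Y)\|_{L^2}\lesssim\|Y\nabla\chi\|_{L^2}$. Applying this to two nested cutoffs gives $\|Y\|_{H^1(|x_3|\ge0.6)}\lesssim\ell^{-1}\|Y\|_{L^2}$.

Take a cutoff $\chi_0$ equal to $1$ for $|x_3|\le0.6$ and supported in $|x_3|\le0.7$. The space $\chi_0\mathcal Y$ can be viewed as a space of functions on $M$, of dimension at least $\ell/5$. Each of its unit vectors $u$ satisfies $\|(\Delta+\nu^2)u\|_{L^2}=O(1/\ell)$. So the spectral projection of $u$ onto $\mathcal J$ has norm $1-o(1)$, uniformly in $u$. For an orthonormal basis $(u_k)$ of this space, Bessel's inequality gives
$$\sum_{\lambda_j\in\mathcal J}\int\psi_1\varphi_j^2\ge\sum_k\sum_{\lambda_j\in\mathcal J}\langle\varphi_j,u_k\rangle^2\ge(1-o(1))\frac\ell5.$$

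Fix an even Schwartz function $\rho_*\ge\mathbf 1_{[-1,1]}$ with $\operatorname{supp}\hat\rho_*\subset[-1,1]$. Put $m(t)=\rho_*(T(t-\nu))+\rho_*(T(t+\nu))$. By finite propagation speed, the kernel $m(\sqrt{-\Delta})(x,x)$ takes its Euclidean value for $x\in\operatorname{supp}\psi_2$. For such $x$,
$$\sum_{\lambda_j\in\mathcal J}\varphi_j(x)^2\le\frac1{2\pi}\int_0^\infty m(t)\,t\,dt\le C_*\frac\nu T,$$
where $C_*$ is an absolute constant. Choosing $T>40\pi C_*$ gives $S(\mathcal J)\gtrsim\ell^3$.

**Step 3. Conclusion.**

The two windows $[\nu-H_\ell,\nu\pm1/T]$ differ by $\mathcal J$. So one of them has $|S(I)|\gtrsim\lambda^3$. For that window, Step 1 and (11) give $V_2\asymp\lambda/\eta^3$.

It remains to bound
$$\operatorname{Var}L-V_2-|M|\Big(\frac1{256\pi}\log\frac\lambda\eta+c_2\Big).$$
By (12) and Lemmas 8 and 10, this is $o(1)$ if $\eta\ge\log^2\lambda$, and $O(\log\lambda)$ otherwise. In both cases it is $o(\lambda/\eta^3)$. ∎
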